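# Exact nonresonance conditions for hyperplane arrangements

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The twisted cohomology of the complement of a hyperplane arrangement can be described by logarithmic forms, by bounded chambers, or by forms without poles at infinity. For each of these three descriptions we find a condition which is necessary and sufficient for its validity, in every dimension.

Let $U$ be the complement of a finite arrangement in $\mathbb P^r$, with connected matroid $M$. A nonempty proper flat $F$ is *irreducible*, or dense, if $M|F$ is connected. It is a *flacet* [FS] if $M/F$ is connected as well. The classical theorems impose conditions on irreducible flats. We show that the conditions on flacets suffice, and that each of them is necessary.

Section 2 concerns logarithmic forms. Esnault, Schechtman and Viehweg [ESV], proving a conjecture of Aomoto, gave a sufficient condition for these forms to compute the cohomology of a flat connection $d+\sum P_f\,d\log\alpha_f$. As improved by Schechtman, Terao and Varchenko [STV], it asks that $\sum_{f\in F}P_f$ have no positive integer eigenvalue for any irreducible $F$. Theorem 2.4 gives the exact condition, for connections of any rank.

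Section 3 concerns real affine arrangements. For a generic local system, the bounded chambers form a basis of the locally finite homology [AK], [Ko]. Cohen, Dimca and Orlik [CDO] proved the accompanying vanishing theorem under conditions at infinity only; see [Xi] for recent work on such theorems. Yoshinaga [Yo] determined precisely when the bounded chambers are a basis for lines in the plane and local systems of rank one. We know of no such criterion in higher dimension. Theorem 3.3 provides it in every dimension and rank.

Section 4 answers a question of Crowley and Proudfoot [CP, Remark 1.11]. They ask whether the top degree forms which are regular at infinity, studied by Pfister [Pf], project isomorphically onto Aomoto cohomology for all arrangements, or even for all matroids. This was known when the hyperplane at infinity is generic [Yu], and for real arrangements [EL], [CP]. Theorem 4.4 shows that the answer is yes for all matroids over all fields, and determines the weights for which it holds.

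The relevance of flacets can be guessed from the determinant formulas of Varchenko [Va] and Douai and Terao [DT], whose exponents are products of beta invariants. Raising the order of the poles one divisor at a time, as we do in Section 2, is a standard method [De], [EV]. What we add is the use of one symmetry of a boundary divisor for each component of $M/F$, together with a deformation which isolates a single flacet.

### 1.1. Notations

Throughout, $M$ is a loopless matroid of rank $r+1$ on a set $E$. By a *component* of a matroid we mean a connected component. If $(a_f)_{f\in E}$ is a family of numbers or matrices and $S\subset E$, we write $a(S)=\sum_{f\in S}a_f$.

We need the following facts on the Orlik–Solomon algebra $A=A(M)$ over a field $k$ (cf. [OT]). Take the exterior algebra on generators $u_f$, with the odd derivation $\partial u_f=1$. Then $A$ is its quotient by the ideal generated by the elements $\partial u_S$, with $S$ dependent. Direct sums of matroids give graded tensor products. One has
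$$A^p=\bigoplus_{\operatorname{rk}F=p}A_F,$$
where $F$ runs over flats and $A_F$ is the top degree part of $A(M|F)$.

The subalgebra $\bar A=\ker\partial$ is generated by the differences $u_f-u_g$, and $A=\bar A\oplus u_f\bar A$ for every $f$. The absolute value of the Euler characteristic of $\bar A$ is the invariant $\beta(M)$. It is nonzero if and only if $M$ is connected [Cr].

Except in Section 4, $M$ is connected, $r\geq1$, and $M$ is realized by pairwise nonproportional linear forms $\alpha_f$ spanning the dual of a complex vector space $V$. The complement of their hyperplanes in $\mathbb P(V)$ is $U$. For $k=\mathbb C$, the substitution $u_f\mapsto d\log\alpha_f$ identifies $\bar A$ with an algebra of differential forms on $U$.

### 1.2. Flacets

The next lemma holds for any connected loopless matroid.

**Lemma 1.1.** *If $F$ is irreducible and $C$ is a component of $M/F$, then $E\setminus C$ is a flacet containing $F$.*

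*Proof.* Set $G=E\setminus C$. The matroid $M/G=(M/F)|C$ is connected and loopless, so $G$ is a flat.

Suppose that $M|G$ is disconnected. Since $M|F$ is connected, $M|G$ has a component $K$ disjoint from $F$. Then $K$ has the same rank in $M/F$ as in $M$. It is a direct summand of $(M|G)/F$, hence of $M/F$. It follows that $\operatorname{rk}E=\operatorname{rk}K+\operatorname{rk}(E\setminus K)$, contrary to the connectedness of $M$. ∎

**Example.** For the braid arrangement, every irreducible flat is a flacet. For $U=(\mathbb C\setminus\{0,1\})^r$ there are $2^r+2r-1$ irreducible flats, but only $3r$ flacets.

**Lemma 1.2.** *Let $F$ be a flacet. There exists $m\in\mathbb Z^E$ such that $m(S)=0$ exactly for $S=\emptyset,\ F,\ E\setminus F,\ E$. If $G$ is irreducible and $m(C)=0$ for every component $C$ of $M/G$, then $G$ is a flacet, equal to $F$ or to $E\setminus F$.*

*Proof.* The linear form $m(S)$ vanishes identically on the subspace $m(F)=m(E)=0$ only for the four sets listed. This gives the first statement. The components of $M/G$ do not cover $E$, so $F$ and $E\setminus F$ cannot both occur among them. Hence there is only one component. ∎

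### 1.3. The minimal model

We use the minimal projective model of De Concini and Procesi [DP1], with the coordinates described in [DP2, §2]. For a flat $F$, let $V_F$ be the common kernel of the $\alpha_f$, $f\in F$. Let $X$ be the closure of $U$ in
$$\mathbb P(V)\times\prod_{F\text{ irreducible}}\mathbb P(V/V_F).$$
It is smooth, and $D=X\setminus U$ is a divisor with normal crossings. Its components $D_F$ are smooth and are indexed by the irreducible flats.

A family of these components has a common point if and only if it is *nested*. This means that the union of two or more pairwise incomparable members is always a flat having those members as its components. In particular $D_F$ meets $D_G$ if $F\subset G$, and does not meet it if $G=E\setminus F$.

Call *monomial* a function $\alpha^m=\prod\alpha_f^{m_f}$, with $m\in\mathbb Z^E$ and $m(E)=0$. Its order along $D_F$ is $m(F)$. The variety $X$ is covered by affine charts $X_{\mathcal N}$, indexed by the maximal nested families. The chart $X_{\mathcal N}$ has coordinates $z_F$, $F\in\mathcal N$, where $z_F$ is a monomial and an equation of $D_F$. For a suitable $g\in E$ and suitable polynomials $p_f$,
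$$\alpha_f/\alpha_g=p_f(z)\prod_{F\in\mathcal N,\ f\in F}z_F,\qquad \mathbb C[X_{\mathcal N}]=\mathbb C[z_F,\,p_f^{-1}].\tag{1}$$
Thus the forms $d\log z_F$ are a basis of $\Omega^1_X(\log D)$ on the chart, and the $p_f$ are themselves monomials in our sense. Consequently, if $B$ is a divisor supported on $D$, the sections of $\mathcal O(B)$ over any intersection of charts are spanned by monomials.

Let $D_F^\circ$ be the part of $D_F$ lying on no other component. Near $D_F^\circ$, the variety $X$ is the blow-up of $\mathbb P(V)$ along $\mathbb P(V_F)$. The set $D_F^\circ$ is the product of the projective complements attached to $M|F$ and $M/F$. So it is affine, and
$$\chi(D_F^\circ)=\pm\beta(M|F)\,\beta(M/F).\tag{2}$$
Finally $V_F=\bigoplus_C V_{E\setminus C}$, where $C$ runs over the components of $M/F$. We write $v=\sum v_C$ for $v\in V_F$. Then $\alpha_f(v)=\alpha_f(v_C)$ if $f\in C$, and $\alpha_f(v_C)=0$ otherwise.

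### 1.4. Vanishing and semicontinuity

We shall use the following standard result [De, Ch. II], [EV].

**Lemma 1.3.** *Let $Z$ be a smooth projective variety of dimension $s$, and let $\Gamma$ be a simple normal crossings divisor with affine complement $Z^\circ$. Let $L$ be a local system on $Z^\circ$, over any field, whose monodromy around each component of $\Gamma$ has no eigenvalue $1$. Then $H_c^p(Z^\circ,L)=H^p(Z^\circ,L)$. This space is zero for $p\ne s$, and has dimension $|\chi(Z^\circ)|\operatorname{rk}L$ for $p=s$.*

*If $L$ comes from an integrable logarithmic connection whose residues have no integer eigenvalues, then the hypothesis holds, and the logarithmic de Rham complex computes these spaces.*

The first part follows from $j_!L=Rj_*L$, where $j:Z^\circ\to Z$ is the inclusion, together with the Andreotti–Frankel theorem and duality.

We shall also use *semicontinuity*. Consider a bounded complex of free modules over $k[t]$ or $k[t^{\pm1}]$, with finitely generated cohomology. By universal coefficients, after specializing $t$ the dimension of $H^p$ is at least its generic rank, with equality for all but finitely many values of $t$.

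## 2. Logarithmic forms

Let $W$ be a finite dimensional complex vector space, and take $P_f\in\operatorname{End}W$ with $P(E)=0$. Set
$$\Theta=\sum_f P_f\,d\log\alpha_f,\qquad \nabla=d+\Theta\wedge,$$
and assume that $\Theta\wedge\Theta=0$. We compare the *Aomoto complex* $(\bar A\otimes W,\Theta\wedge)$ with the algebraic de Rham complex of $\nabla$ on $U$, whose cohomology we denote by $H^*(U,\nabla)$.

For a divisor $B$ supported on $D$, consider the complex of sheaves
$$K(B)=\big(\Omega_X^\bullet(\log D)\otimes\mathcal O(B)\otimes W,\ \nabla\big).$$
The direct limit of the spaces $\mathbb H^*(K(B))$ is $H^*(U,\nabla)$. By [ESV], the sheaf $\Omega_X^p(\log D)$ has global sections $\bar A^p$ and no higher cohomology. Therefore $\mathbb H^*(K(0))$ is the cohomology of the Aomoto complex.

We thus have to study the quotients
$$Q(B,F)=K(B)/K(B-D_F).$$
In what follows $n$ is the multiplicity of $D_F$ in $B$.

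**Lemma 2.1.** *For each component $C$ of $M/F$ there is a homomorphism*
$$\iota_C:\Omega_X^1(\log D)|_{D_F}\to\mathcal O_{D_F}$$
*such that $\iota_C(d\log\alpha^m)=m(C)$ for every monomial.*

*Proof.* Choose a complement of $V_F$ in $V$. Let $\mathbb C^*$ act by scalars on $V_{E\setminus C}$, and trivially on the other summands of $V_F$ and on the complement. This action preserves $V_F$ and fixes $\alpha_f$ for $f\in F$. Its vector field $\xi$ therefore lifts to a logarithmic vector field near $D_F^\circ$.

For $f\in F$ we have $\xi\alpha_f=0$. For $f\notin F$, the value of $\xi\alpha_f/\alpha_f$ at $v\in V_F$ is $\alpha_f(v_C)/\alpha_f(v)$. This is $1$ if $f\in C$ and $0$ otherwise. So contraction with $\xi$ has the required property on $D_F^\circ$. It extends to $D_F$, since it takes constant values on the local bases $d\log z_G$. ∎

We extend $\iota_C$ to a contraction operator of degree $-1$ on $Q(B,F)$. Contracting the equation $\Theta\wedge\Theta=0$ once, and then twice, gives
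$$[P(C),\Theta]=0\ \text{ on }D_F,\qquad [P(C),P(C')]=0.\tag{3}$$
Hence the $P(C)$ are commuting endomorphisms of the complex $Q(B,F)$. Their sum is $-P(F)$.

**Lemma 2.2.** *If $\mathbb H^*(Q(B,F))\neq0$, the operators $P(C)$ have a common eigenvector whose eigenvalues $\lambda_C$ are integers with $\sum_C\lambda_C=-n$. In particular $n$ is an eigenvalue of $P(F)$.*

*Proof.* By (3), the complex splits according to the joint generalized eigenspaces of the $P(C)$. Consider a summand with nonzero hypercohomology, and let $\lambda_C$ be its eigenvalues. The operators
$$\Lambda_C=\nabla\iota_C+\iota_C\nabla$$
act as zero on hypercohomology.

Over an intersection of charts, the sections are spanned by elements $\alpha^m\eta\otimes w$, where $\eta$ is a product of logarithmic differentials of monomials. On such an element $\nabla$ is left multiplication by $d\log\alpha^m+\Theta$. Hence
$$\Lambda_C(\alpha^m\eta\otimes w)=\alpha^m\eta\otimes\big(m(C)+P(C)\big)w.\tag{4}$$
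Thus $\Lambda_C$ is the sum of $P(C)$ and of a commuting diagonalizable operator with integer eigenvalues. If $\lambda_C\notin\mathbb Z$, it is invertible on the Čech complex of the covering by charts. This is a contradiction.

Next, a spanning element with nonzero image in $Q(B,F)$ has $m(F)=-n$, that is, $\sum_C m(C)=n$. Summing (4), we get
$$\sum_C\Lambda_C=n+\sum_CP(C).\tag{5}$$
This operator cannot be invertible either, so $n+\sum\lambda_C=0$. ∎

For flacets there is a partial converse.

**Proposition 2.3.** *Let $F$ be a flacet, and suppose that $n$ is an eigenvalue of $P(F)$. Assume that $P(G)$ has no integer eigenvalue whenever $G\ne F$ and $D_G$ meets $D_F$. Then $\mathbb H^p(Q(B,F))$ is zero for $p>r$ and nonzero for $p=r$.*

*Proof.* The only component of $M/F$ is $C=E\setminus F$, and $-\iota_C$ is the residue along $D_F$. Set $N=P(F)-n$. By (3), the subspaces $N^jW$ define a filtration of $Q(B,F)$ by subcomplexes. For large $j$, the operator $N$ is invertible on $N^jW$, and the corresponding subcomplex is acyclic by (5).

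Let $Q'$ be the subquotient defined by $W'=N^jW/N^{j+1}W$. By (5), $\iota_C$ anticommutes with $\nabla$ on $Q'$. This gives an exact sequence of complexes
$$0\to K'\to Q'\to K'[-1]\to0,\qquad K'=\Omega^\bullet_{D_F}(\log\Gamma)\otimes\mathcal O(B)|_{D_F}\otimes W',$$
where $\Gamma=D_F\setminus D_F^\circ$.

Here $K'$ is the de Rham complex of a logarithmic connection on $D_F$. Up to adding an integer, its residue along $D_F\cap D_G$ is induced by $P(G)$. By Lemma 1.3 and (2), its hypercohomology is concentrated in degree $r-1$, and is nonzero if $W'\ne0$.

So $\mathbb H^p(Q')=0$ for $p>r$, and $\mathbb H^r(Q')\neq0$ if $W'\neq0$. This proves the vanishing. It also shows that $\mathbb H^r(Q(B,F))$ surjects onto the nonzero space attached to $W'=W/NW$. ∎

We can now prove the main result of this section.

**Theorem 2.4.** *The following conditions are equivalent.*

1) *The logarithmic forms $\bar A^r\otimes W$ span $H^r(U,\nabla)$.*

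2) *The inclusion of the Aomoto complex in the de Rham complex is a quasi-isomorphism.*

3) *For no flacet $F$ does $P(F)$ have a positive integer eigenvalue.*

*Proof.* Assume 3), and let $n\ge1$. If $\mathbb H^*(Q(B,F))\ne0$, one of the integers $\lambda_C$ of Lemma 2.2 is negative. Then $-\lambda_C$ is a positive integer eigenvalue of $P(E\setminus C)$. This is impossible, as $E\setminus C$ is a flacet by Lemma 1.1. Thus $\mathbb H^*(K(0))=\mathbb H^*(K(B))$ for every effective $B$, which gives 2). Clearly 2) implies 1).

Suppose now that 3) fails at a flacet $F$. Choose an effective $B$ whose multiplicities exceed all integer eigenvalues of all the $P(G)$. By Lemma 2.2, $\mathbb H^*(K(B))=H^*(U,\nabla)$. Since $\mathbb H^{r+1}(K(0))=0$, the cokernel of the map in 1) is
$$\mathbb H^r\big(K(B)/K(0)\big).\tag{6}$$
We must show that it is nonzero.

Take $m$ as in Lemma 1.2 and replace $P_f$ by $P_f+tm_f$, keeping $B$ fixed. The connection stays flat and $P(F)$ is unchanged. The Čech complex of $K(B)/K(0)$ becomes a complex of free $\mathbb C[t]$-modules. Its cohomology is finitely generated, because the terms of $K(B)/K(0)$ are coherent sheaves on a projective variety. By semicontinuity, it suffices to show that (6) is nonzero for infinitely many $t$. We may therefore assume that $P(S)$ has no integer eigenvalue whenever $m(S)\neq0$.

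Pass from $0$ to $B$ by adding one divisor at a time. Suppose that a step $Q(B',G)$ has nonzero hypercohomology. By Lemmas 2.2 and 1.2, $G$ is a flacet equal to $F$ or $E\setminus F$, and the multiplicity of $D_G$ in $B'$ is an eigenvalue of $P(G)$. Divisors indexed by complementary sets do not meet, so Proposition 2.3 applies to this step. It also shows that there is at least one such step, given by $F$ and its positive integer eigenvalue.

Thus no step has hypercohomology above degree $r$. It follows that (6) surjects onto $\mathbb H^r$ of the last step with nonzero hypercohomology, and that space is nonzero. ∎

**Remarks.** 1) For the braid arrangement, and so for connections of Knizhnik–Zamolodchikov type, the theorem says that the hypothesis of [STV] is necessary.

2) The implication from 1) to 2) shows that surjectivity in the top degree alone forces an isomorphism in all degrees.

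## 3. Bounded chambers

In this section the forms $\alpha_f$ are real. We fix $e\in E$ and take its hyperplane $H_e$ as the hyperplane at infinity, so that $U\subset\mathbb C^r$. Let $L$ be a local system of finite dimensional vector spaces on $U$, over any field $k$.

For $F$ irreducible, let $\mu_F$ be the monodromy of $L$ along a small loop around $D_F$. It is defined up to conjugacy. If $L$ has rank one, with monodromy $q_f$ around $H_f$, then $\mu_F=\prod_{f\in F}q_f$.

Orient $\mathbb R^r$. A chamber $\Delta$, together with a section of $L$ over it, is a Borel–Moore cycle. We obtain a map
$$c:\bigoplus_{\Delta\text{ bounded}}L(\Delta)\to H_r^{BM}(U,L)\cong H^r(U,L).$$

Let $\tau:\widehat X\to X$ be the real oriented blow-up of the components of $D$. It is a compact manifold with corners whose interior is $U$, so $L$ extends to it. Put $Y_F=\tau^{-1}(D_F)$. By (1), the preimage of $H_e$ in $\widehat X$ is
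$$Y_\infty=\bigcup_{F\ni e}Y_F.$$

**Lemma 3.1.** *The space $H^p(\widehat X,Y_\infty;L)$ is zero for $p\ne r$. For $p=r$ it is the source of $c$, and its natural map to $H^r(\widehat X,L)=H^r(U,L)$ is $c$.*

*Proof.* Let $\mathbb B\subset\mathbb R^r$ be a closed ball of large radius $R$ centered at the origin, and set $K=\mathbb B+i\mathbb B$. As $R$ grows, the complements of the preimages of $K$ in $\widehat X$ form a fundamental system of neighborhoods of $Y_\infty$. Removing the boundary of $\widehat X$ does not change their homotopy types. By duality,
$$H^p(\widehat X,Y_\infty;L)=\varinjlim H^p(U,U\setminus K;L)=\varinjlim H^{BM}_{2r-p}(U\cap K,L).$$

Since the arrangement is real, multiplying imaginary parts by a positive number preserves $U$. The nonreal part of $U\cap K$ is therefore the product of $(0,1]$ with the set
$$\{x+iy\in U:\ x\in\mathbb B,\ |y|=R\}.$$
Its Borel–Moore homology is zero. Hence
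$$H_*^{BM}(U\cap K,L)=\bigoplus_\Delta H_*(\overline\Delta\cap\mathbb B,\ \partial\Delta\cap\mathbb B;\,k)\otimes L(\Delta),$$
where the sum is over all chambers. For large $R$, each pair on the right is a deformation retract of $(\overline\Delta,\partial\Delta)$.

A bounded chamber thus contributes $L(\Delta)$ in degree $r$. An unbounded chamber contains no line, since the $\alpha_f$ span $V^*$. Its boundary is then homeomorphic to $\mathbb R^{r-1}$, and it contributes nothing. ∎

It remains to study $H^*(Y_\infty,L)$. The contractions of Lemma 2.1 are now replaced by circle actions.

**Lemma 3.2.** *Let $F$ be irreducible, let $C$ be a component of $M/F$, and set $G=E\setminus C$. There is a free circle action on $Y_F$ which preserves every $Y_F\cap Y_{F'}$. The monodromy of $L$ along each orbit is conjugate to $\mu_G^{-1}$.*

*Proof.* The forms $\alpha_f$ and their phases define a map
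$$\widehat X\to\prod_S\mathbb P(\mathbb C^S)\times\big((S^1)^E/S^1\big),$$
where $S$ runs over $E$ and the irreducible flats. Indeed, the phases extend continuously by (1). They determine the phases of the coordinates $z_{F'}$, so the map is an embedding. Let the circle act on the target by multiplying all coordinates indexed by $C$ by $e^{i\theta}$. The action is free on the last factor.

The points of $\tau^{-1}(D_F^\circ)$ are the limits of $[v+sw]$ as $s\to0^+$, where $v\in V_F$, $\alpha_f(v)\ne0$ for $f\notin F$, and $\alpha_f(w)\ne0$ for $f\in F$. The coordinate of such a limit in $\mathbb P(\mathbb C^S)$ is $[\alpha_f(w)]_{f\in S}$ if $S\subset F$, and $[\alpha_f(v)]_{f\in S}$ otherwise. Its phases are those of $\alpha_f(w)$ for $f\in F$, and of $\alpha_f(v)$ for $f\notin F$. So the action replaces $v_C$ by $e^{i\theta}v_C$. It therefore preserves $\tau^{-1}(D_F^\circ)$ and its closure $Y_F$.

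The action covers an action on $D_F$ by algebraic automorphisms preserving $D_F^\circ$. As the circle is connected, it preserves each irreducible component of $D_F\setminus D_F^\circ$. Hence it preserves each $Y_F\cap Y_{F'}$.

The same circle acts on $Y_G$, because $G$ is a flacet and $C$ is the only component of $M/G$. There it replaces $v$ by $e^{i\theta}v$, or equivalently $w$ by $e^{-i\theta}w$. These orbits are loops around $D_G$, traversed backwards. Finally, $Y_F$ and $Y_G$ are connected, and they meet since $F\subset G$. So all orbits in their union are freely homotopic. ∎

Suppose that $\mu_G$ has no eigenvalue $1$. Then $L$ has no cohomology on any orbit. The Leray spectral sequence of the quotient map gives
$$H_c^*(Z,L)=0\quad\text{for every invariant locally closed }Z\subset Y_F.\tag{7}$$

**Theorem 3.3.** *The following conditions are equivalent.*

1) *The map $c$ is surjective.*

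2) *The map $c$ is bijective, and $H^p(U,L)=0$ for $p\ne r$.*

3) *For no flacet $F$ containing $e$ does $\mu_F$ have the eigenvalue $1$.*

*Proof.* Enumerate the irreducible flats containing $e$ as $F_1,F_2,\dots$, and partition $Y_\infty$ into the locally closed sets
$$Z_i=Y_{F_i}\setminus\bigcup_{j<i}Y_{F_j}.$$
Under 3), Lemma 1.1 and (7) give $H_c^*(Z_i,L)=0$ for every $i$. Hence $H^*(Y_\infty,L)=0$, and 2) follows from Lemma 3.1. Clearly 2) implies 1).

Suppose that 3) fails at $F$. By Lemma 3.1, the cokernel of $c$ is $H^r(Y_\infty,L)$. Take $m$ as in Lemma 1.2, and tensor $L$ with the rank one system having monodromies $t^{m_f}$. Since $Y_\infty$ is a compact polyhedron, semicontinuity applies. So it suffices to prove that $H^r(Y_\infty,L')\ne0$ for the resulting system $L'$ over $k(t)$. The monodromy of $L'$ around $D_G$ is $t^{m(G)}\mu_G$, and has no eigenvalue $1$ if $m(G)\neq0$.

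Choose the enumeration with $F_1=F$. For $i>1$, the flat $F_i$ is neither $F$ nor $E\setminus F$. By Lemma 1.2, $M/F_i$ has a component $C$ with $m(E\setminus C)\ne0$. Thus (7) applies to $Z_i$, and
$$H^*(Y_\infty,L')=H^*(Y_F,L').$$

Now consider $\tau:Y_F\to D_F$. If $G\neq F$ and $D_G$ meets $D_F$, then $m(G)\ne0$. The fibers over $D_F\setminus D_F^\circ$ are therefore tori on which $L'$ has no cohomology. Over $D_F^\circ$ the fibers are circles. So the only nonzero direct images are $R^0\tau_*L'$ and $R^1\tau_*L'$. They are the extensions by zero of local systems on $D_F^\circ$, with fibers $\ker(\mu_F-1)$ and $\operatorname{coker}(\mu_F-1)$.

The monodromies of these two systems around $D_F\cap D_G$ are induced by $t^{m(G)}\mu_G$, so Lemma 1.3 applies to both. Together with (2), it gives
$$H^r(Y_F,L')=H_c^{r-1}(D_F^\circ,R^1\tau_*L')\ne0.\qquad∎$$

**Remarks.** 1) If $r=2$ and the lines have at least three directions, every irreducible flat containing $e$ is a flacet. In rank one we recover the criterion of [Yo].

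2) The theorem does not characterize the vanishing of the lower cohomology by itself. For instance, on a punctured line with nontrivial $L$ of rank one, $H^0$ vanishes even if the monodromy at infinity is trivial.

## 4. Forms regular at infinity

We now allow $M$ to be any loopless matroid of rank $r+1\geq 1$, and work over any field $k$. Fix $e\in E$ and weights $a\in k^E$ with $a(E)=0$. Set
$$v_f=u_f-u_e,\qquad \omega=\sum_fa_fu_f\in\bar A^1.$$
The Aomoto complex is $\bar A$ with multiplication by $\omega$. We multiply on the right, which only affects signs.

The monomials $v_S$, with $S$ independent in $M/e$, span $\bar A$. Following [Pf] and [CP], define on these monomials
$$\partial_e(v_{s_1}\cdots v_{s_p})=\sum_i(-1)^{i+1}v_{s_1}\cdots\widehat{v_{s_i}}\cdots v_{s_p}.$$
Let $\operatorname{Reg}_e$ be the kernel of $\partial_e$ on $\bar A^r$. For a complex arrangement, it consists of the forms which have no poles along the divisors lying over $H_e$ in the wonderful model [CP, Theorem C]. The question of [CP] concerns the projection
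$$\pi:\operatorname{Reg}_e\to H^r(\bar A,\omega).$$

Multiplication by $u_e$ identifies the complex $\bar A$ with the ideal $J=u_eA$, raising degrees by one. We shall filter $J$.

If $G$ is a flat, a set which is dependent in $M$ is dependent in $M|G\oplus M/G$. So $u_f\mapsto u_f$ defines an algebra homomorphism
$$\varphi_G:A(M)\to A(M|G)\otimes A(M/G).$$
We use the same notation for the minors of $M$. For flats $G'\subset G$,
$$(\varphi_{G'}\otimes1)\varphi_G=(1\otimes\varphi_{G\setminus G'})\varphi_{G'}.\tag{8}$$

**Definition.** For a flat $G$ containing $e$, let $R_G$ be the space of all $x\in u_eA(M|G)$ such that $\varphi_{G'}x=0$ for every flat $G'$ with $e\in G'\subsetneq G$.

**Lemma 4.1.** *The space $R_G$ lies in the top degree $A_G$, and $R_E=u_e\operatorname{Reg}_e$.*

*Proof.* An element $x\in u_eA(M|G)$ of degree $p$ is a sum of elements $x_{G'}\in A_{G'}$, over the flats $G'\ni e$ of rank $p$. The component of $\varphi_{G'}x$ of bidegree $(p,0)$ is $x_{G'}\otimes1$. This proves the first statement.

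Let $G\ni e$ be a flat of rank $r$. All generators of $A(M/G)$ are equal to a single element $u$. If $S=\{s_1,\dots,s_r\}$ is a basis of $M/e$, then
$$\varphi_G(u_eu_S)=(-1)^{r-i}u_eu_{S\setminus s_i}\otimes u$$
when $G$ is spanned by $e$ and $S\setminus s_i$. It is zero when there is no such $i$. Hence, for $x\in\bar A^r$,
$$\varphi_G(u_ex)=(-1)^{r+1}(u_e\partial_ex)_G\otimes u.$$
So $\partial_ex=0$ if and only if $\varphi_G(u_ex)=0$ for all $G\ni e$ of rank $r$.

Assume that this holds, and let $G'\ni e$ be any proper flat. For degree reasons, $\varphi_{G'}(u_ex)$ lies in $A_{G'}\otimes A^{\rm top}(M/G')$. By (8), it is killed by $1\otimes\varphi_{G\setminus G'}$ for every flat $G\supset G'$ of rank $r$. By the same computation as above, the maps $\varphi_{G\setminus G'}$ are, up to sign, the components of $\partial$ on $A^{\rm top}(M/G')$. But $\partial$ is injective in top degree, where $y=u_f\partial y$. Hence $\varphi_{G'}(u_ex)=0$. ∎

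For $1\le j\le r+1$, set
$$J_j=\{x\in J:\ \varphi_Gx=0\text{ for all flats }G\ni e\text{ of rank less than }j\}.$$
These are ideals, hence subcomplexes. We have $J_1=J$ and $J_{r+1}=R_E$.

**Proposition 4.2.** *For $1\le j\le r$, the maps $\varphi_G$ induce an isomorphism of complexes*
$$J_j/J_{j+1}\cong\bigoplus_{G\ni e,\ \operatorname{rk}G=j}R_G\otimes A(M/G).$$
*The differential on the summand of $G$ is multiplication by $1\otimes\sum_{f\notin G}a_fu_f$.*

*Proof.* By (8), $\varphi_G$ maps $J_j$ into $R_G\otimes A(M/G)$. The common kernel of these maps is $J_{j+1}$ by definition. As $R_G$ lies in top degree, it is killed by $u_f$ for $f\in G$. This gives the description of the differential.

To prove surjectivity, let $x\in R_G$, and let $G'\ni e$ be a flat not containing $G$. Put $G''=G\cap G'$. A set which is dependent in $(M|G)/G''$ is dependent in $M/G'$. Therefore the restriction of $\varphi_{G'}$ to $A(M|G)$ factors through
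$$\varphi_{G''}:A(M|G)\to A(M|G'')\otimes A((M|G)/G'').$$
Since $e\in G''\subsetneq G$, we get $\varphi_{G'}x=0$.

It follows that, for $T\subset E\setminus G$, the element $xu_T$ lies in $J_j$. Its image is $x\otimes u_T$ in the summand of $G$, and zero in the others. ∎

The proposition gives back the dimension formula of [Pf].

**Corollary 4.3.** *One has $\dim R_G=\beta(M|G)$. In particular $R_G\ne0$ if and only if $M|G$ is connected.*

*Proof.* Replacing $M$ by $M|G$, we may assume $G=E$. For a proper flat $G'$, the algebra $A(M/G')$ has Euler characteristic zero. So $J$ and $R_E$ have the same Euler characteristic. ∎

We arrive at the answer to the question of [CP].

**Theorem 4.4.** *Let $M$ be connected. The following conditions are equivalent.*

1) *The map $\pi$ is surjective.*

2) *The map $\pi$ is bijective, and $H^p(\bar A,\omega)=0$ for $p\ne r$.*

3) *One has $a(F)\neq0$ for every flacet $F$ containing $e$.*

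*Proof.* Let $G$ be a proper flat and $C$ a component of $M/G$. The algebra $A(M/G)$ has an odd derivation $\partial_C$ which sends $u_f$ to $1$ for $f\in C$ and to $0$ otherwise. With $\omega'=\sum_{f\notin G}a_fu_f$, we have
$$\partial_C(y\omega')=(\partial_Cy)\omega'+(-1)^{\deg y}a(C)\,y.$$
Thus $(A(M/G),\omega')$ is acyclic if $a(C)\ne0$.

Assume 3). By Corollary 4.3, only irreducible flats $G$ contribute to Proposition 4.2. For these, $a(C)=-a(E\setminus C)\ne0$ by Lemma 1.1. So $J/R_E$ is acyclic, and 2) follows from Lemma 4.1. Clearly 2) implies 1).

Suppose that $a(F)=0$ for a flacet $F\ni e$. Surjectivity of $\pi$ means that
$$\bar A^r=\operatorname{Reg}_e+\bar A^{r-1}\omega,$$
which is an open condition on $a$. So it suffices to disprove it, after extending $k$, at the generic point of the subspace $a(E)=a(F)=0$. There $a(S)=0$ only for $S=\emptyset,F,E\setminus F,E$.

If $G\ne F$ is irreducible and contains $e$, then $M/G$ has a component of nonzero weight, as in Lemma 1.2. Hence all summands in Proposition 4.2 are acyclic, except that of $F$. We obtain
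$$\operatorname{coker}\pi=H^{r+1}(J/R_E)=R_F\otimes H^{\rm top}(A(M/F),\omega').$$

The first factor is nonzero. As for the second, the weights on $M/F$ have sum zero, so
$$A(M/F)=\bar A(M/F)\oplus u_f\bar A(M/F)$$
is a decomposition of complexes. The matroid $M/F$ is connected, and all its nonempty proper subsets have nonzero weight. By the implication already proved, the second factor has dimension $\beta(M/F)\ne0$. ∎

**Remarks.** 1) Condition 3) holds for generic weights. Over $\mathbb R$ it holds whenever $a_f>0$ for all $f\ne e$.

2) If $M$ is disconnected, then $\operatorname{Reg}_e=0$ by Corollary 4.3. The Aomoto complex is acyclic as soon as one component $C$ has nonzero weight, because $\partial_C$ preserves $\bar A$. So, for generic weights, $\pi$ is an isomorphism for every loopless matroid.

Finally we return to complex arrangements, with the rank one connection $\nabla=d+\omega\wedge$. Theorems 2.4 and 4.4 together give:

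**Theorem 4.5.** *For a complex arrangement with connected matroid, the map $\operatorname{Reg}_e\to H^r(U,\nabla)$ is an isomorphism if and only if, for every flacet $F$,*
$$a(F)\notin\{1,2,3,\dots\}\ \text{ if }e\notin F,\qquad a(F)\notin\{0,1,2,\dots\}\ \text{ if }e\in F.$$

For a real arrangement, the canonical forms of the bounded chambers are a basis of $\operatorname{Reg}_e$ [CP, Proposition 1.9]. The theorem thus says exactly when they are a basis of twisted cohomology.
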